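\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\ord{\operatorname{ord}}
\def\jac{\operatorname{jac}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{dfn}[prop]{Definition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{exam}[prop]{Example}

\title{\sc Finite jets and stringy Euler numbers of quotient varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Batyrev's theorem that the stringy $E$-function of
the log terminal pair attached to a finite quotient $V/G$ equals the orbifold
$E$-function of $V$. Jets on a resolution of $V/G$ are compared with twisted
jets on $V$ of the same finite order. The comparison needs only the
Nullstellensatz and Taylor's formula, and no measure on a space of arcs is
constructed. The formula of Dixon, Harvey, Vafa and Witten for the stringy
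Euler number and Reid's conjecture on crepant resolutions follow.
\end{abstract}

\section{Introduction}

Let $V$ be a smooth irreducible complex variety of dimension $n$, $G$ a group
of finite order $r$ acting effectively on $V$, and $\phi: V\to X:=V/G$ the
quotient (as usual, every orbit is supposed to lie in an affine open subset).
If $\phi$ ramifies with index $\nu_i$ over the prime divisor
$\Delta_i\subset X$, we put
\[ \Delta_X:=\sum_i\Bigl(1-\frac1{\nu_i}\Bigr)\Delta_i . \]
For any complex variety $W$ we write
\[ E(W):=\sum_{i,a,b}(-1)^i\,h^{a,b}\bigl(H^i_c(W)\bigr)\,u^av^b,
\qquad q:=uv. \]
The value of $E(W)$ at $u=v=1$ is the Euler number $e(W)$.

We shall compare two invariants studied by Batyrev in \cite{B}.

\begin{dfn}
{\rm We call a proper birational morphism $\rho:Y\to X$ with $Y$ smooth an
{\bf admissible resolution} if
\[ D:=K_Y-\rho^*(K_X+\Delta_X)=\sum_{i\in I}(a_i-1)D_i, \]
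where the $D_i$ are smooth prime divisors with normal crossings. Every log
resolution is admissible. The pair $(X,\Delta_X)$ is {\bf Kawamata log
terminal} if $K_X+\Delta_X$ is $\Q$-Cartier, so that $D$ is defined, and the
numbers $a_i$ are always positive. For $J\subset I$, let $D_J^\circ$ be the set
of points of $Y$ which lie on $D_i$ exactly when $i\in J$. The {\bf stringy
$E$-function} and the {\bf stringy Euler number} are
\[ E_{\rm st}(X,\Delta_X):=\sum_{J\subset I}E(D_J^\circ)
\prod_{j\in J}\frac{q-1}{q^{a_j}-1},\qquad
e_{\rm st}(X,\Delta_X):=\sum_{J\subset I}e(D_J^\circ)\prod_{j\in J}\frac1{a_j}. \]}
\end{dfn}

\begin{dfn}
{\rm Let $T_0(V):=\{(g,x)\in G\times V : gx=x\}$, with the action
$h(g,x)=(hgh^{-1},hx)$ of $G$. Write the eigenvalues of $g$ on the tangent
space at $x$ as $e^{2\pi\sqrt{-1}\alpha_i}$ with $0\le\alpha_i<1$. The
{\bf weight} $wt(g,x):=\alpha_1+\dots+\alpha_n$ is a locally constant
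$G$-invariant function on $T_0(V)$. The {\bf orbifold $E$-function} is
\[ E_{\rm orb}(V,G):=\sum_{S}q^{wt(S)}E(S), \]
where $S$ runs over the connected components of
$T_0(V)/G=\coprod_{\{g\}}V^g/C(g)$. Here $\{g\}$ is a conjugacy class and
$C(g)$ is the centralizer. The {\bf orbifold Euler number} of \cite{DHVW} is
\[ e(V,G):=\frac1{|G|}\sum_{gh=hg}e(V^g\cap V^h). \]}
\end{dfn}

Our aim is a simpler proof of the next three statements, which are Theorems
7.5, 1.9 and 1.10 of \cite{B}.

\begin{theo}\label{main}
The pair $(X,\Delta_X)$ is Kawamata log terminal, and for every admissible
resolution one has
\[ E_{\rm st}(X,\Delta_X)=E_{\rm orb}(V,G). \]
\end{theo}

We do not assume that the left side is independent of the resolution. For
these pairs, that is a consequence of the theorem.

\begin{theo}\label{euler}
One has $e_{\rm st}(X,\Delta_X)=e(V,G)$.
\end{theo}

The third statement was a conjecture of Reid (see \cite{R}).

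\begin{theo}\label{reid}
If $G\subset{\rm SL}(n,\C)$ is finite and $Y\to\C^n/G$ is a resolution with
trivial canonical class, then $G$ has exactly $e(Y)$ conjugacy classes.
\end{theo}

Section 2 contains the one fact about $E$-polynomials that needs a proof.
In Section 3 we introduce twisted jets on $V$. These, and the ordinary jets on
$Y$, map to jets on $X$. In Section 4 we show that, away from jets of high
contact with a fixed closed subset, the fibers of both mappings are affine
spaces up to the action of $G$. In Section 5 we count along these fibers and
obtain an exact identity between two polynomials, whose limit is Theorem
\ref{main}. Section 6 treats crepant resolutions.

Several proofs are known. The one in \cite{B} combines integration over arcs
with an abelianization of stabilizers by blow ups and with toric geometry. The
work of Borisov and Libgober on elliptic genera \cite{BL} relies on weak
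factorization and toroidal geometry. The $p$-adic method \cite{Y2,GWZ} gives
numbers of points over finite fields, and one needs $p$-adic Hodge theory to
pass from these to Hodge numbers. Closest to ours is the method of Denef and
Loeser \cite{DL2}, which they say was inspired by Kontsevich. It was
globalized by Looijenga \cite{L}, Yasuda \cite{Y1}, and Lupercio and Poddar
\cite{LP}; see \cite{SU} for a recent extension. It rests on the motivic
measure of a singular variety and on a change of variables theorem for that
measure.

We borrow a good deal from this last method. Twisted arcs and their coordinates
come from \cite{DL2}, and twisted jets from \cite{Y1}. That a Jacobian order is
the dimension of an affine fiber is the idea of \cite[Lemma 3.4]{DL1} and
\cite[Lemma 1.17]{DL2}. The summation over contact orders in Section 5 is
Kontsevich's.

The simplification comes from two changes. First, two jets with the same image
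are usually shown to be close by solving equations with Hensel's lemma. We
read this off from the Nullstellensatz on a fiber product (inequality
(\ref{n3}) below), which treats the quotient and the resolution alike. We know
no earlier source for this step. Second, jets on the singular variety $X$ serve
only to label fibers, so their structure never has to be studied. Hence we need
no measurable sets, no theorem of Greenberg or Pas, no piecewise
trivializations and no stacks. Apart from textbook algebraic geometry, we use
only the basic properties of mixed Hodge structures \cite{PS}.

\section{$E$-polynomials of affine fibrations}

Varieties are reduced and separated, but may be reducible, and points are
closed points. The polynomial $E(W)$ is additive for partitions into locally
closed subsets, so it is defined for constructible sets. It is multiplicative
for products, and its degree is at most $2\dim W$.

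\begin{dfn}
{\rm For a constructible function $F:W\to\Q$ we define the {\bf weighted
$E$-polynomial} as the finite sum
\[ E(W,F):=\sum_{a\in\Q}E\bigl(F^{-1}(a)\bigr)\,q^a. \]
Thus $E_{\rm orb}(V,G)=E(T_0(V)/G,wt)$.}
\end{dfn}

\begin{lem}\label{fib}
Let a finite group $H$ act on a variety $A$ with quotient $A/H$, and let
$\pi:A\to B$ be an $H$-invariant morphism. Suppose that every reduced fiber of
$\pi$ is a nonempty disjoint union of copies of $\C^d$ which $H$ permutes
transitively. Then $E(A/H)=q^dE(B)$.
\end{lem}

\noindent
{\em Proof.} By additivity and noetherian induction, we may replace $B$ by a
nonempty open subset. Since $A$ is reduced and the characteristic is zero, we
may thus assume that $B$ is smooth and irreducible and that $\pi$ is flat with
reduced fibers. Then $\pi$ and $A$ are smooth. On stalks one sees that
$R^i\pi_!\Q=0$ for $i\ne2d$, and that integration along the fibers identifies
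$(R^{2d}\pi_!\Q)^H$ with $\Q$. So integration along the fibers is a bijection
\[ H_c^{i+2d}(A/H)=H_c^{i+2d}(A)^H\longrightarrow H^i_c(B). \]
It is Poincar\'e dual to $\pi^*$, and is therefore a morphism of mixed Hodge
structures of type $(-d,-d)$. \hfill$\Box$

\section{Twisted jets}

In Sections 3 and 4 we fix a closed subset $Z\subsetneq X$, a smooth
irreducible variety $M$ with an action of a subgroup $H\subset G$, and a proper
$H$-invariant morphism
\[ f:M\to X \]
which is an \'etale $H$-torsor over $X\setminus Z$. The two cases of interest
are $(M,H,f)=(V,G,\phi)$ and $(Y,\{1\},\rho)$.

Put $R:=\C[[t]]$, $s:=t^{1/r}$ and $\zeta:=e^{2\pi\sqrt{-1}/r}$. Orders of
series are normalized by $\ord t=1$, and the order of a vector is the least
order of its entries. We denote by $J_l(W)$ the variety of $l$-jets on $W$,
that is, of $R/(t^{l+1})$-valued points. For $\gamma\in M(\C[[s]])$, let
$\ord_Z\gamma$ be the order of the ideal of $Z$ along $f\gamma$.

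\begin{dfn}
{\rm A {\bf twisted arc} on $M$ is a pair
$(g,\gamma)\in H\times M(\C[[s]])$ such that
\[ g\,\gamma(\zeta s)=\gamma(s). \]
Replacing $\C[[s]]$ by $\C[s]/(s^{rl+1})$, we obtain {\bf twisted $l$-jets}.
They form a closed subvariety $T_l(M)\subset H\times J_{rl}(M)$, on which $H$
acts by $h(g,\gamma)=(hgh^{-1},h\gamma)$. We define $wt$ on $T_0(M)$ as we did
for $V$, and put $wt(g,\gamma):=wt(g,\gamma(0))$.}
\end{dfn}

If $H$ is trivial, then $T_l(M)=J_l(M)$ and $wt=0$. In general $f\gamma$ is
unchanged by $s\mapsto\zeta s$, so it involves only integral powers of $t$.
This gives $H$-invariant morphisms
\[ f_l:T_l(M)\to J_l(X). \]

Let $(g,x)\in T_0(M)$. On a $g$-invariant Zariski neighbourhood $U$ of $x$,
choose \'etale coordinates $z_1,\dots,z_n$ vanishing at $x$ such that
$z_i\circ g=e^{2\pi\sqrt{-1}\alpha_i}z_i$ with $0\le\alpha_i<1$. An arc
$\gamma$ with given origin in $U^g$ is determined by the series
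$z_i(\gamma)$, whose nonconstant terms are arbitrary. The pair $(g,\gamma)$ is
a twisted arc exactly when
\begin{equation}\label{coord}
z_i(\gamma)=z_i(\gamma(0))+t^{1-\alpha_i}\xi_i,\qquad
\xi=(\xi_1,\dots,\xi_n)\in R^n .
\end{equation}
Passing to the twisted $l$-jet means reducing $\xi$ modulo $t^l$. Hence every
twisted jet extends to a twisted arc, and for $l\ge k$ the truncation
$T_l(M)\to T_k(M)$ is a Zariski locally trivial bundle with fiber
$\C^{n(l-k)}$.

\begin{lem}\label{lift}
Every arc $\kappa\in X(R)$ which is not contained in $Z$ has the form
$f\gamma$ for some twisted arc $(g,\gamma)$.
\end{lem}

\noindent
{\em Proof.} The fiber of $f$ over the generic point of $\kappa$ is an
$H$-torsor over $\C((t))$. It has a point over an extension whose degree
divides $r$, hence by Puiseux's theorem a point $\gamma$ over $\C((s))$. As
$\gamma(\zeta s)$ is another such point, $g\gamma(\zeta s)=\gamma(s)$ for some
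$g\in H$. Finally $\gamma\in M(\C[[s]])$, because $f$ is proper. \hfill$\Box$

\begin{dfn}
{\rm For $l\ge k$, let $T^k_l(M)\subset T_l(M)$ be the open subset given by
$\ord_Z\le k$. We put $C_k:=T_k(M)\setminus T^k_k(M)$ and
\[ \delta_k(M):=\dim C_k-nk \qquad(\dim\emptyset=-\infty). \]
The complement of $T^k_l(M)$ is the preimage of $C_k$, so its dimension is
$nl+\delta_k(M)$.}
\end{dfn}

The following noetherian argument is familiar for ordinary jets
(cf.\ \cite{EM}).

\begin{lem}\label{tail}
$\delta_k(M)\to-\infty$ as $k\to\infty$.
\end{lem}

\noindent
{\em Proof.} Since $C_{k+1}$ lies in the preimage of $C_k$, the sequence
$\delta_k(M)$ does not increase. Suppose that it is finite and constant for
$k\ge k_0$. For each such $k$, a component of $C_k$ of maximal dimension must
be the full preimage of a component of $C_{k_0}$. Some component $P$ of
$C_{k_0}$ occurs for infinitely many $k$. Then $\ord_Z=\infty$ on all twisted
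arcs whose $k_0$-jet lies in $P$.

Take one of these arcs, with origin $x$ and coordinates $\xi$ as in
(\ref{coord}), and let $\psi\in\C[[z]]$ be the expansion of a nonzero function
vanishing on $f^{-1}(Z)$ near $x$. The series
\[ \psi\bigl(t^{1-\alpha_1}(\xi_1+t^{k_0}\eta_1),\dots,
t^{1-\alpha_n}(\xi_n+t^{k_0}\eta_n)\bigr)\in\C[\eta_1,\dots,\eta_n][[s]] \]
vanishes for every $\eta\in\C^n$, so it is zero. But it arises from $\psi$ by
rescaling the variables, translating them and rescaling again, and each of
these substitutions is injective. This contradicts $\psi\neq0$. \hfill$\Box$

\section{Fibers of jet mappings}

\begin{dfn}
{\rm For two $\C[[s]]$-valued points $\gamma,\gamma'$ of a variety, their
{\bf contact} $\langle\gamma,\gamma'\rangle$ is the order of the ideal of the
diagonal along $(\gamma,\gamma')$. So $\langle\gamma,\gamma'\rangle>m$ means
that $\gamma\equiv\gamma'$ modulo $s^{rm+1}$.

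The {\bf Jacobian order} $\jac(\gamma)$ of $\gamma\in M(\C[[s]])$ is the order
along $\gamma$ of the Jacobian ideal of $f$. If $f=(f_1,\dots,f_N)$ in a local
embedding $X\subset\C^N$, this ideal is generated by the $n\times n$ minors of
$(\partial f_a/\partial z_i)$.}
\end{dfn}

\begin{lem}\label{null}
There is an integer $c\ge1$ such that, for all $\gamma,\gamma'\in M(\C[[s]])$,
\begin{align}
\jac(\gamma)&\le c\,\ord_Z\gamma, \label{n1}\\
\langle\gamma,h\gamma\rangle&\le c\,\ord_Z\gamma\qquad(1\ne h\in H),\label{n2}\\
\langle f\gamma,f\gamma'\rangle&\le
c\Bigl(\ord_Z\gamma+\sum_{h\in H}\langle\gamma,h\gamma'\rangle\Bigr).\label{n3}
\end{align}
\end{lem}

\noindent
{\em Proof.} Suppose that the zero set of an ideal sheaf $\mathfrak a$ is
covered by those of $\mathfrak b_1,\dots,\mathfrak b_p$. By the
Nullstellensatz, $(\mathfrak b_1\cdots\mathfrak b_p)^c\subset\mathfrak a$ for
some $c$, and so $\ord\mathfrak a\le c\sum\ord\mathfrak b_i$ along every arc.
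On $M$, the zeros of the Jacobian ideal and the fixed points of $h\ne1$ lie
over $Z$. This gives (\ref{n1}) and (\ref{n2}). On $M\times M$, the equality
$f(x)=f(x')$ implies that $f(x)\in Z$ or that $x=hx'$ for some $h\in H$. This
gives (\ref{n3}). \hfill$\Box$

\begin{theo}\label{key}
Given $k\ge0$, put $m:=ck+1$ and let $l\ge c(k+rm)$. Let $(g,\gamma)$ be a
twisted arc with $\ord_Z\gamma\le k$. Then the reduced fiber of $f_l$ through
its $l$-jet is a disjoint union of affine spaces of dimension
\[ d=\jac(\gamma)-wt(g,\gamma), \]
which $H$ permutes transitively.
\end{theo}

\noindent
{\em Proof.} Let $A$ be the closed subset of the fiber formed by the jets which
have the same image in $T_m(M)$ as $(g,\gamma)$.

\medskip
\noindent
{\em Step 1: the fiber is the disjoint union of the sets $hA$, $h\in H$.}
Extend a given point of the fiber to a twisted arc $(g',\gamma')$. Then
$\langle f\gamma,f\gamma'\rangle>l\ge c(k+rm)$. Since $|H|\le r$, inequality
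(\ref{n3}) gives $\langle\gamma,h\gamma'\rangle>m$ for some $h$. After
translating $(g',\gamma')$ by $h$, we have $\gamma'\equiv\gamma$ modulo
$s^{rm+1}$. To the same modulus,
\[ g'g^{-1}\gamma(s)=g'\gamma(\zeta s)\equiv g'\gamma'(\zeta s)
=\gamma'(s)\equiv\gamma(s). \]
As $m>ck$, inequality (\ref{n2}) forces $g'=g$. So the translated jet belongs
to $A$. If $hA$ meets $A$, then $h\gamma\equiv\gamma$ modulo $s^{rm+1}$, and
$h=1$ by (\ref{n2}) again.

\medskip
\noindent
{\em Step 2: $A\cong\C^d$.} Use the coordinates (\ref{coord}) centered at
$x=\gamma(0)$, and let $\xi\in R^n$ correspond to $\gamma$. Embed a
neighbourhood of $f(x)$ in $\C^N$ so that $f(x)=0$, and put
\[ F(y):=t^{-1}f(t^{1-\alpha_1}y_1,\dots,t^{1-\alpha_n}y_n). \]
Every monomial $z_1^{p_1}\cdots z_n^{p_n}$ occurring in $f$ is nonconstant and
$g$-invariant, so $\sum p_i(1-\alpha_i)$ is a positive integer. Hence the
components of $F$ lie in $\C[y][[t]]$, and
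\[ A=\{\,\xi+\eta \bmod t^l\;:\;\eta\in t^mR^n,\quad
F(\xi+\eta)\equiv F(\xi)\bmod t^l\,\}. \]
Let $L:R^n\to R^N$ be the derivative of $F$ at $\xi$. Its $i$-th column is
$t^{-\alpha_i}(\partial f/\partial z_i)(\gamma)$, so the least order of its
$n\times n$ minors is $d$. The elementary divisors $t^{d_1},\dots,t^{d_n}$ of
$L$ therefore satisfy $\sum d_i=d$, and $d\le ck<m$ by (\ref{n1}). In
particular,
\begin{equation}\label{lin}
\ord L\eta\le\ord\eta+d\qquad\text{for all }\eta\in R^n.
\end{equation}
By Taylor's formula, $F(\xi+\eta)-F(\xi)-L\eta$ has order at least
$2\ord\eta$. For $0\ne\eta\in t^mR^n$ this exceeds $\ord L\eta$, by
(\ref{lin}). So $F(\xi+\eta)-F(\xi)$ and $L\eta$ have the same order, and the
congruence defining $A$ can be replaced by $L\eta\equiv0\bmod t^l$. This linear
congruence already implies $\ord\eta\ge l-d\ge m$, again by (\ref{lin}). Thus
$A$ is a translate of the kernel of $L$ on $(R/t^l)^n$, a vector space of
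dimension $\sum d_i=d$. \hfill$\Box$

\section{Main theorems}

The first assertion of Theorem \ref{main} is standard
(cf.\ \cite[Proposition 7.1]{B}). We include the argument, because it provides
a form $\omega$ which is needed afterwards.

\begin{prop}\label{klt}
The divisor $r(K_X+\Delta_X)$ is Cartier, and all the numbers $a_i$ of an
admissible resolution are positive.
\end{prop}

\noindent
{\em Proof.} A line bundle on an affine variety is trivial near any finite set.
So every point of $X$ has an affine neighbourhood $U$ such that $\Omega^n_V$
has a generator on $\phi^{-1}(U)$. The product of its $G$-translates is an
invariant generator of $(\Omega_V^n)^{\otimes r}$ there, and hence equals
$\phi^*\omega$ for a rational $r$-canonical form $\omega$ on $X$. By the
ramification formula, ${\rm div}\,\omega+r\Delta_X=0$ on $U$. Thus
$r(K_X+\Delta_X)$ is Cartier, and over $U$ we have
\begin{equation}\label{omega}
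{\rm div}\,\phi^*\omega=0,\qquad {\rm div}\,\rho^*\omega=rD.
\end{equation}
Choose $U$ meeting $\rho(D_i)$. On the normalization $Y'$ of $Y$ in $\C(V)$,
take a prime divisor over $D_i$, with ramification index $b$. The pullback of
$\omega$ has order $br(a_i-1)+r(b-1)=r(ba_i-1)$ along it. This order is
nonnegative, since $Y'\to X$ factors through $V$. Hence $a_i\ge1/b$.
\hfill$\Box$

\bigskip

Fix an admissible resolution $\rho:Y\to X$. Choose a closed subset
$Z\subsetneq X$ containing every $\rho(D_i)$, such that over $X\setminus Z$ the
morphism $\rho$ is an isomorphism and the action of $G$ is free. Sections 3
and 4 then apply to both $(V,G,\phi)$ and $(Y,\{1\},\rho)$. For arcs on $Y$ we
have $\ord_{D_i}\le\ord_Z$, so
\[ \ord_D:=\sum_{i\in I}(a_i-1)\ord_{D_i} \]
is a well defined constructible function on $T^k_l(Y)$.

\begin{lem}\label{chain}
Let $\beta$ be an arc on $Y$ and $(g,\gamma)$ a twisted arc on $V$. If they
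have the same image $\kappa$ on $X$, and $\kappa$ is not contained in $Z$, then
\[ \jac(\gamma)=\jac(\beta)-\ord_D\beta . \]
\end{lem}

\noindent
{\em Proof.} Take $U\ni\kappa(0)$ and $\omega$ as in (\ref{omega}), and embed
$U$ in $\C^N$ with coordinates $x_1,\dots,x_N$. The rational functions
\[ (dx_{i_1}\wedge\dots\wedge dx_{i_n})^{\otimes r}/\omega \]
are regular on $U\setminus Z$. Consider the least of their orders along
$\kappa$. By (\ref{omega}), it equals $r\jac(\gamma)$ when computed on $V$, and
$r\jac(\beta)-r\ord_D\beta$ when computed on $Y$. \hfill$\Box$

\begin{theo}\label{exact}
For every $k\ge0$ and all sufficiently large $l$,
\[ E\bigl(T^k_l(Y),-\ord_D\bigr)=E\bigl(T^k_l(V)/G,\,wt\bigr). \]
\end{theo}

\noindent
{\em Proof.} Take $l$ so large that \ref{key} holds for both $Y$ and $V$. By
\ref{lift}, the sets $T^k_l(Y)$ and $T^k_l(V)$ have the same constructible
image $B\subset J_l(X)$, namely the set of $l$-jets of arcs on $X$ of order at
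most $k$ along $Z$. They are the full preimages of $B$.

For $b\in B$, let $d_Y(b)$ and $d_V(b)$ be the dimensions of the two fibers
over $b$. By \ref{key}, the locally constant invariant function $wt$ takes a
single value $w(b)$ on $\phi_l^{-1}(b)$. Extend any point of $\rho_l^{-1}(b)$
to an arc $\beta$, and lift $\rho\beta$ to a twisted arc $(g,\gamma)$ on $V$.
By \ref{key} and \ref{chain},
\[ d_Y(b)-\ord_D\beta=\jac(\beta)-\ord_D\beta=\jac(\gamma)=d_V(b)+w(b). \]
So $-\ord_D$ has the constant value $d_V(b)+w(b)-d_Y(b)$ on $\rho_l^{-1}(b)$.

Partition $B$ into finitely many locally closed subsets $B'$ on which the
constructible functions $d_Y$, $d_V$ and $w$ are constant. By \ref{key} and
\ref{fib}, the jets over $B'$ contribute $E(B')\,q^{d_V+w}$ to each side.
\hfill$\Box$

\begin{exam}
{\rm Let the $r$-th roots of unity act on $V=\C$. Then $Y=X=\C$, $Z=\{0\}$ and
$D=(1/r-1)Z$. For $1\le p\le k$, the jets on $Y$ with $\ord_Z=p$ contribute
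$(q-1)q^{l-p}\cdot q^{p-p/r}$. The corresponding twisted jets are
$t^{1-\alpha}\xi$ with $1-\alpha+\ord\xi=p/r$, and they contribute
$(q-1)q^{l-1-\ord\xi}\cdot q^{\alpha}$. Both expressions equal
$(q-1)q^{l-p/r}$.}
\end{exam}

\noindent
{\bf Proof of Theorem \ref{main}:} The pair is Kawamata log terminal by
\ref{klt}. For each $k$, choose $l\geq k$ as in \ref{exact}, and let $S_k$ be
the common value of the two sides of that identity, multiplied by $q^{-nl}$.

All our expressions are rational functions of $u^{1/r}$ and $v^{1/r}$. The
degree of such a function is the total degree of the numerator minus that of
the denominator, with $\deg u=\deg v=1$. We write $S_k\to S$ if
$\deg(S_k-S)\to-\infty$. Limits in this sense are unique. It therefore suffices
to show that $S_k$ tends both to $E_{\rm orb}(V,G)$ and to
$E_{\rm st}(X,\Delta_X)$.

Applying \ref{fib} to $T_l(V)\to T_0(V)/G$ over each connected component, we
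get
\[ q^{-nl}E\bigl(T_l(V)/G,wt\bigr)=E_{\rm orb}(V,G). \]
Since $wt\le n$, the jets outside $T^k_l(V)$ contribute a term of degree at
most $2(\delta_k(V)+n)$ to the left side. So $S_k\to E_{\rm orb}(V,G)$ by
\ref{tail}.

For $p=(p_i)\in\{0,\dots,k\}^I$, put $J=\{i:p_i>0\}$ and $|p|=\sum p_i$. Let
$Y_p\subset J_l(Y)$ be the set of jets with $\ord_{D_i}=p_i$ for all $i$. These
sets are disjoint and cover $T^k_l(Y)$. In local coordinates adapted to the
$D_i$, one sees that $Y_p$ is a Zariski locally trivial bundle over $D_J^\circ$
with fiber $(\C^*)^{|J|}\times\C^{nl-|p|}$. As all $a_j$ are positive,
\[ q^{-nl}\sum_pE(Y_p,-\ord_D)=\sum_{J\subset I}E(D_J^\circ)
\prod_{j\in J}\Bigl((q-1)\sum_{i=1}^kq^{-ia_j}\Bigr)
\longrightarrow E_{\rm st}(X,\Delta_X). \]
The left side differs from $S_k$ by the contributions of the sets
$Y_p\setminus T^k_l(Y)$. Fix $0<\varepsilon\le1$ with $\varepsilon\le a_i$ for
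all $i$. Then
\[ \dim\bigl(Y_p\setminus T^k_l(Y)\bigr)-nl\le\min\{\delta_k(Y),\,n-|p|\}
\le\varepsilon\,\delta_k(Y)+(1-\varepsilon)(n-|p|), \]
while $-\ord_D\le(1-\varepsilon)|p|$ on $Y_p$. Each of these contributions
therefore has degree at most $2(\varepsilon\,\delta_k(Y)+n)$. By \ref{tail},
$S_k\to E_{\rm st}(X,\Delta_X)$. \hfill$\Box$

\bigskip

\noindent
{\bf Proof of Theorem \ref{euler}:} Letting $u,v\to1$ in \ref{main}, we find
$e_{\rm st}(X,\Delta_X)=e(T_0(V)/G)$. The variety
$\coprod_{gh=hg}V^g\cap V^h$ parametrizes points $(g,x)\in T_0(V)$ together
with an element $h$ of their stabilizer. So every fiber of its projection to
$T_0(V)/G$ has exactly $|G|$ points, and $e(V,G)=e(T_0(V)/G)$. \hfill$\Box$

\section{McKay correspondence}

\begin{prop}\label{mckay}
Let $G\subset{\rm SL}(n,\C)$ be finite, and let $\rho:Y\to X=\C^n/G$ be a
resolution with trivial canonical class. Then
\[ E(Y)=\sum_{\{g\}}q^{\,n-wt(g,0)}, \]
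the sum being taken over the conjugacy classes of $G$.
\end{prop}

\noindent
{\em Proof.} The group $G$ contains no reflections, so $\Delta_X=0$. The form
$dz_1\wedge\dots\wedge dz_n$ descends to $X$ and trivializes $K_X$. Hence the
exceptional divisor $D$ is the divisor of a rational function. This function
has neither zeros nor poles in codimension one on the normal variety $X$. So it
is a unit, and $D=0$. Thus $\rho$ is admissible with $I=\emptyset$, and
\ref{main} gives $E(Y)=E_{\rm orb}(V,G)$ for $V=\C^n$.

Each $V^g$ is a linear subspace, so $E(V^g/C(g))=q^{\dim V^g}$ by \ref{fib}. It
remains to note that $wt(g,0)+\dim V^g=n-wt(g^{-1},0)$, and that inversion
permutes the conjugacy classes. \hfill$\Box$

\bigskip

\noindent
{\bf Proof of Theorem \ref{reid}:} Put $u=v=1$ in \ref{mckay}. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{B} V. V. Batyrev, {\em Non-Archimedean integrals and stringy Euler
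numbers of log-terminal pairs}, J. Eur. Math. Soc. {\bf 1} (1999), 5--33;
math/9803071.

\bibitem{BL} L. Borisov, A. Libgober, {\em McKay correspondence for elliptic
genera}, Ann. of Math. {\bf 161} (2005); math/0206241.

\bibitem{DL1} J. Denef, F. Loeser, {\em Germs of arcs on singular algebraic
varieties and motivic integration}, Invent. Math. {\bf 135} (1999), 201--232.

\bibitem{DL2} J. Denef, F. Loeser, {\em Motivic integration, quotient
singularities and the McKay correspondence}, Compositio Math. {\bf 131} (2002);
math/9903187.

\bibitem{DHVW} L. Dixon, J. Harvey, C. Vafa, E. Witten, {\em Strings on
orbifolds}, Nuclear Phys. B {\bf 261} (1985), 678--686.

\bibitem{EM} L. Ein, M. Musta\c{t}\u{a}, {\em Jet schemes and singularities},
math/0612862.

\bibitem{GWZ} M. Groechenig, D. Wyss, P. Ziegler, {\em Geometric stabilisation
via $p$-adic integration}, J. Amer. Math. Soc. {\bf 33} (2020);
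arXiv:1810.06739.

\bibitem{L} E. Looijenga, {\em Motivic measures}, Ast\'erisque {\bf 276}
(2002), 267--297.

\bibitem{LP} E. Lupercio, M. Poddar, {\em The global McKay--Ruan correspondence
via motivic integration}, Bull. London Math. Soc. {\bf 36} (2004);
math/0308200.

\bibitem{PS} C. Peters, J. Steenbrink, {\em Mixed Hodge Structures}, Springer,
2008.

\bibitem{R} M. Reid, {\em La correspondance de McKay}, Ast\'erisque {\bf 276}
(2002), 53--72.

\bibitem{SU} M. Satriano, J. Usatine, {\em McKay correspondence for linearly
reductive finite group schemes in positive characteristic}, arXiv:2608.05020.

\bibitem{Y1} T. Yasuda, {\em Twisted jets, motivic measures and orbifold
cohomology}, Compositio Math. {\bf 140} (2004); math/0110228.

\bibitem{Y2} T. Yasuda, {\em The wild McKay correspondence and $p$-adic
measures}, J. Eur. Math. Soc. {\bf 19} (2017).

\end{thebibliography}

\end{document}
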